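\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\E{\mathbb{E}}
\def\G{\mathfrak{G}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\Q{\mathcal{Q}}
\def\Ra{\mathcal{R}}
\def\dd{\mathsf{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Gaussians and Strichartz inequalities: the threshold exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each dimension $d\leq 5$ there is exactly one mixed-norm Strichartz inequality for which the second variation does not decide whether Gaussians are local maximizers. We settle these five cases. Gaussians are local maximizers if $d\leq 4$, with a sharp stability estimate of order four, and they are not if $d=5$. For $d\leq 4$ we also show that non-Gaussian local maximizers branch off the Gaussians as the exponent crosses the threshold.
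\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\geq 1$, and let $q,r\geq 2$ be admissible exponents, that is,
$$\frac2q+\frac dr=\frac d2,\qquad (q,r,d)\neq(2,\infty,2).$$
The Strichartz inequality \cite{KT} states that
\begin{equation}\label{Str}
\|e^{-it\Delta/2}f\|_{L^q_tL^r_x(\R^{1+d})}\leq {\mathbf S}\,\|f\|_{L^2(\R^d)}.
\end{equation}
By a Gaussian we mean an element of
$$\G:=\{c\,e^{-z|x|^2+\beta\cdot x}:\ c\in\Co\setminus\{0\},\ \Re z>0,\ \beta\in\Co^d\}.$$
The quotient of the two norms in \eqref{Str} takes the same value ${\mathbf G}={\mathbf G}(d,r)$ at all Gaussians. For $0\neq f\in L^2(\R^d)$, set
$$\Ra_r(f):=\frac{\|e^{-it\Delta/2}f\|_{L^q_tL^r_x}}{{\mathbf G}\,\|f\|_2},\qquad \dd(f):=\frac{\operatorname{dist}_{L^2}(f,\G)}{\|f\|_2}.$$

\begin{definition}
Gaussians are {\em local maximizers} for \eqref{Str} if there exists $\epsilon>0$ such that $\Ra_r(f)\leq 1$ whenever $\dd(f)<\epsilon$. They are {\em stable} local maximizers if moreover $\Ra_r(f)\leq 1-c\,\dd(f)^2$ for those $f$ and some $c>0$.
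\end{definition}

Maximizers for \eqref{Str} were shown to exist by Kunze \cite{K} when $(q,r,d)=(6,6,1)$, and by Shao \cite{Sh} away from the endpoints. Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ} identified them as Gaussians when $q=r$ and $d\leq 2$, and Carneiro \cite{Ca} did so when $(q,r,d)=(8,4,1)$. Gon\c{c}alves \cite{Go} conjectured that Gaussians maximize \eqref{Str} for all admissible exponents. The second variation at a Gaussian was studied for $q=r$ by Duyckaerts, Merle and Roudenko \cite{DMR} in dimensions one and two, and by Gon\c{c}alves and Negro \cite{GN} in all dimensions.

The closest work to ours is that of Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO}, who disproved the conjecture of \cite{Go}. Let
$$\rho_1=10,\quad \rho_2=6,\quad \rho_3=4\sqrt7-6,\quad \rho_4=2\sqrt{15}-4,\quad \rho_5=\tfrac{10}3 .$$
They proved that Gaussians are stable local maximizers if $d\leq5$ and $2<r<\rho_d$, or if $d\geq 6$ and $r>2$, and that they are not local maximizers if $d\leq 4$ and $r>\rho_d$. At $r=\rho_d$ the second variation has a kernel which does not come from the symmetries of the problem, and these five cases are left open in \cite{GNO}. The last of them is the Keel--Tao endpoint $q=2$ in dimension five.

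Our main result decides all five.

\begin{theorem}\label{main}
Let $r=\rho_d$.
\begin{itemize}
\item[(a)] If $1\leq d\leq 4$, then there exist $c,\epsilon>0$ such that
\begin{equation}\label{quartic}
\Ra_r(f)\leq 1-c\,\dd(f)^4\quad\textrm{ whenever }\dd(f)<\epsilon.
\end{equation}
The exponent $4$ cannot be replaced by a smaller one.
\item[(b)] If $d=5$, then Gaussians are not local maximizers for \eqref{Str}.
\end{itemize}
\end{theorem}

Together with \cite{GNO}, this completes the local classification.

\begin{corollary}\label{class}
Let $(q,r)$ be admissible, with $r>2$. Gaussians are local maximizers for \eqref{Str} if and only if $d\leq 4$ and $r\leq\rho_d$, or $d=5$ and $r<10/3$, or $d\geq6$.
\end{corollary}

We also describe how optimality is lost at the threshold when $d\leq 4$.

\begin{theorem}\label{bif}
Let $1\leq d\leq 4$. There exist $\epsilon,\eta>0$ such that, if $|r-\rho_d|<\eta$, then $\Ra_r$ attains its supremum over the open set $\{\dd(f)<\epsilon\}$. If $r\leq\rho_d$, it does so only at Gaussians. If $r>\rho_d$, then every function $f_r$ at which it does so satisfies
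$$\Ra_r(f_r)-1\asymp (r-\rho_d)^2,\qquad \dd(f_r)\asymp (r-\rho_d)^{1/2}.$$
In particular, $f_r$ is a non-Gaussian local maximizer for \eqref{Str}.
\end{theorem}

These results are local. We do not decide whether Gaussians are global maximizers at $r=\rho_d$ when $d\leq4$.

The proof is a Lyapunov--Schmidt reduction. A perturbation of size $\epsilon$ along the kernel interacts with a correction of size $\epsilon^2$ that oscillates twice as fast in time, and the answer is the sign of the resulting term of order $\epsilon^4$. We follow here the scheme used by Frank \cite{Fr} for degenerate Sobolev inequalities; see also Engelstein, Neumayer and Spolaor \cite{ENS}. The correction cannot be neglected. Without it the quartic term is positive in all five dimensions. With it the sign changes when $d=5$, and it survives by a margin of about one percent when $d=4$.

In \S\ref{sec:sym} we remove the symmetries, and in \S\ref{sec:second} we recall what is needed about the second variation. The quartic term is computed in \S\ref{sec:fourth}, and its sign is determined in \S\ref{sec:sign}. In \S\ref{sec:general} we pass from polynomial perturbations to arbitrary ones, and \S\ref{sec:end} proves the theorems. Appendix 1 contains a regularity estimate, and Appendix 2 evaluates the Gaussian integrals.

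\medskip
{\bf Notation.} We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Implicit constants may depend on $d$, but are uniform for $r$ near $\rho_d$. We set $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$ and
$$s:=\frac r2,\qquad \kappa:=\frac qr=\frac{2}{d(s-1)},\qquad b:=1-\kappa .$$
Thus $q=2\kappa s$.

\section{Removing the symmetries}\label{sec:sym}

Let $g(x):=\pi^{-d/4}e^{-|x|^2/2}$ and $\H:=L^2(\R^d,g^2dx)$, with norm $\|\cdot\|$. Then $\H=\bigoplus_{m\geq0}\H_m$, where $\H_m$ is spanned by the Hermite polynomials of total degree $m$. For $w=\sum_m w_m\in\H$, set
$$U_Tw:=\sum_m e^{imT}w_m.$$
Let $\E$ denote expectation with respect to the probability measure proportional to $g^rdx$, and define
$$J_r(w):=\frac1{2\pi}\int_{-\pi}^{\pi}\big(\E|U_Tw|^r\big)^{\kappa}\,dT,\qquad D_r(w):=\|w\|^q-J_r(w).$$
The lens transform, in the form given in \cite[\S2.1]{GNO}, shows that
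\begin{equation}\label{lens}
\Ra_r(wg)^q=\frac{J_r(w)}{\|w\|^q}=1-\frac{D_r(w)}{\|w\|^q}.
\end{equation}
The tangent space to $\G$ at $g$ is $\T g$, where $\T:=\operatorname{span}_\Co\{1,x_1,\ldots,x_d,|x|^2\}$. The following reduction is standard; compare \cite{GN,GNO}.

\begin{lemma}\label{slice}
{\rm(i)} If $\dd(f)<1$, then there exists $w\in\T^\perp$ such that
$$\Ra_r(f)=\Ra_r((1+w)g)\quad\textrm{ and }\quad \dd(f)=\|w\|(1+\|w\|^2)^{-1/2}.$$
{\rm(ii)} If $w\in\T^\perp$ is small, then $\dd((1+w)g)\asymp\|w\|$.
\end{lemma}

\begin{proof}
We have $\operatorname{dist}(f,\G)^2=\|f\|_2^2-\sup|\langle f,G\rangle|^2$, the supremum being over Gaussians of unit norm. Such Gaussians tend weakly to zero as $(z,\beta)$ leaves every compact subset of $\{\Re z>0\}\times\Co^d$, so the supremum is attained.

Translations, modulations, $L^2$-dilations and the free evolution preserve $\G$, $\dd$ and $\Ra_r$. They act transitively on the Gaussians of unit norm, up to a phase. We may therefore assume that the supremum is attained at $g$, and that $f=(1+w)g$ with $w\perp1$. Differentiating in $z$ and $\beta$ gives $w\perp\T$. This proves (i).

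For (ii), the upper bound is clear. If $G\in\G$ is closest to $(1+w)g$, then $\|G-g\|_2\leq2\|w\|$. Hence the parameters of $G$ are close to those of $g$, and $G/g=1+p+O(\|w\|^2)$ in $\H$ for some $p\in\T$. Since $w\perp p$, the distance is at least $\|w\|-O(\|w\|^2)$.
\end{proof}

\section{The second variation}\label{sec:second}

One has $D_r(1)=0$ and $D_r'(1)=0$. For $w\perp 1$, the second variation computed in \cite[\S2.1]{GNO} reads $D_r''(1)[w,w]=2\kappa s\,\Q_r(w)$, where
\begin{equation}\label{Q}
\Q_r(w):=\sum_{m\geq1}\Big(\|w_m\|^2-s\,\E|w_m|^2+sb\,|\E w_m|^2\Big).
\end{equation}
The form $\Q_r$ is rotation invariant, and each $\H_m$ is a sum of inequivalent irreducible representations of $O(d)$. Hence $\Q_r$ is diagonal in the basis of Laguerre polynomials times solid harmonics.

Define an integer $n$ and a subspace $\K\subset\H_n\cap\T^\perp$ by
\begin{align*}
d=1,2:&\quad n=3,\quad \K:=\operatorname{span}_\Co\big\{x_j\big(|x|^2-\tfrac{d+2}2\big):1\leq j\leq d\big\};\\
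d=3,4,5:&\quad n=4,\quad \K:=\operatorname{span}_\Co\big\{|x|^4-(d+2)|x|^2+\tfrac{d(d+2)}4\big\}.
\end{align*}
This is an eigenspace of $\Q_r$. With $\lambda=2/r$, its eigenvalue is
$$\mu(r)=\begin{cases}(1-\lambda)\big((\frac d2+2)\lambda-\frac d2\big),& d=1,2,\\[2pt]
(1-\lambda)\big((\frac{3d}4+\frac52)\lambda^2-\frac d2\lambda+\frac12-\frac d4\big),& d=3,4,5.\end{cases}$$
In each case $\mu(\rho_d)=0$ and $\mu'(\rho_d)<0$.

We use the following result of \cite{GNO}: {\em for $1\leq d\leq5$, the form $\Q_{\rho_d}$ is positive semidefinite on $\T^\perp$, and its kernel there has complex dimension two if $d=2$ and one otherwise.} The kernel is therefore $\K$. Set $\M:=(\T\oplus\K)^\perp$, and note that $\H_{2n}\subset\M$.

\begin{lemma}\label{coercive}
For $r$ near $\rho_d$ and $h\in\M$, we have $\Q_r(h)\asymp\|h\|^2$.
\end{lemma}

\begin{proof}
Let $V$ be the multiple of $g^{r-2}$ for which $\E F=\int FVg^2dx$, and let $N:=\frac12(-\Delta+|x|^2-d)$. Then $\sum_m\E|w_m|^2=\langle\mathcal B(wg),wg\rangle$, where
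$$\mathcal B:=\frac1{2\pi}\int_{-\pi}^\pi e^{-iTN}Ve^{iTN}dT.$$
By Mehler's formula, $e^{iTN}$ has a bounded kernel when $T\notin\pi\mathbb Z$, and then $Ve^{iTN}V$ is Hilbert--Schmidt. Thus $\mathcal B^2$ is an average of uniformly bounded compact operators, and so the self-adjoint operator $\mathcal B$ is compact.

Since $|\E w_m|^2\leq\E|w_m|^2$, the form $\Q_r$ is a compact perturbation of $\|\cdot\|^2$. At $r=\rho_d$ it is positive definite on $\M$, hence coercive. Finally, $V$ depends continuously on $r$ in $L^\infty$, so $\Q_r$ depends continuously on $r$ in norm.
\end{proof}

\section{A fourth order calculation}\label{sec:fourth}

Let $m\geq1$, $v\in\H_m$ and $k\in\H_{2m}$. Set
$$a:=\E v,\qquad e:=\E|v|^2,\qquad S:=k+\frac{s-1}2v^2,$$
and define
\begin{equation}\label{F}
\begin{split}
\F_r(v,k):={}&\frac1s\|k\|^2+\frac{\kappa s-1}{2s}\|v\|^4-\E|S|^2\\
&+b\Big(|\E S|^2+\frac{s^2}2e^2+2s\,\Re\big(\bar a\,\E[\bar vS]\big)\Big)\\
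&-b(b+1)\Big(s\,\Re\big(\bar a^2\,\E S\big)+s^2|a|^2e\Big)+\frac{b(b+1)(b+2)}4s^2|a|^4 .
\end{split}
\end{equation}
Note that $\F_r(\tau v,\tau^2k)=|\tau|^4\F_r(v,k)$ for $\tau\in\Co$, and that $\F_r(0,k)=\Q_r(k)/s$.

\begin{lemma}\label{expand}
As $\epsilon\to0$, uniformly for $(v,k)$ in bounded subsets of $\H_m\times\H_{2m}$,
$$D_r(1+\epsilon v+\epsilon^2k)=\kappa s\,\epsilon^2\Q_r(v)+\kappa s^2\epsilon^4\F_r(v,k)+O(\epsilon^5).$$
\end{lemma}

\begin{proof}
Write $\omega=e^{imT}$ and $W=U_T(1+\epsilon v+\epsilon^2k)=1+\epsilon\omega v+\epsilon^2\omega^2k$. The function $\zeta\mapsto|1+\zeta|^r$ differs from its Taylor polynomial of degree four by $O(|\zeta|^5+|\zeta|^{r+5})$ on all of $\Co$. Since $v$ and $k$ are polynomials, we may expand under the expectation, with an error $O(\epsilon^5)$ that is uniform in $T$. As formal series, $|W|^r=|W^s|^2$ and
$$W^s=1+\epsilon\omega\,sv+\epsilon^2\omega^2sS+\ldots,$$
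where the coefficient of $\epsilon^j$ carries the factor $\omega^j$. Therefore $\E|W|^r=1+X+O(\epsilon^5)$, where
\begin{align*}
X={}&2\epsilon s\,\Re(\omega a)+\epsilon^2\big(s^2e+2s\,\Re(\omega^2\E S)\big)\\
&+\epsilon^3\big(2s^2\,\Re(\omega\,\E[\bar vS])+X_3\big)+\epsilon^4\big(s^2\E|S|^2+X_4\big).
\end{align*}
Here $X_3$ is a linear combination of $\omega^{\pm3}$, and $X_4$ is one of $\omega^{\pm2},\omega^{\pm4}$. Denote the mean over $T$ by $[\,\cdot\,]$. Up to errors $O(\epsilon^5)$,
\begin{align*}
[X]&=\epsilon^2s^2e+\epsilon^4s^2\E|S|^2,\\
[X^2]&=2\epsilon^2s^2|a|^2+\epsilon^4\big(s^4e^2+2s^2|\E S|^2+4s^3\,\Re(\bar a\,\E[\bar vS])\big),\\
[X^3]&=6\epsilon^4\big(s^3\,\Re(\bar a^2\,\E S)+s^4|a|^2e\big),\\
[X^4]&=6\epsilon^4s^4|a|^4 .
\end{align*}
Now
$$J_r(1+\epsilon v+\epsilon^2k)=1+\sum_{j=1}^4\binom\kappa j[X^j]+O(\epsilon^5),$$
whereas
\begin{align*}
\|1+\epsilon v+\epsilon^2k\|^q&=(1+\epsilon^2\|v\|^2+\epsilon^4\|k\|^2)^{\kappa s}\\
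&=1+\kappa s\,\epsilon^2\|v\|^2+\kappa s\,\epsilon^4\Big(\|k\|^2+\frac{\kappa s-1}2\|v\|^4\Big)+O(\epsilon^6).
\end{align*}
Subtracting, and using $\kappa-1=-b$, gives the result.
\end{proof}

\begin{remark}
The symmetries provide a check on \eqref{F}. Take $d=2$, $r=6$, the tangent direction $v=|x|^2-1$, and $k=c(|x|^4-4|x|^2+2)$ with $c\in\R$. Then \eqref{F} evaluates to $\frac2{81}(2c-1)^2$. This vanishes for one value of $c$, as it must, since $D_r$ vanishes along $\G$.
\end{remark}

\section{The sign of the quartic term}\label{sec:sign}

In this section $r=\rho_d$, and we write $\F=\F_{\rho_d}$. The expectations used below are evaluated in Appendix 2.

\begin{proposition}\label{sign}
If $1\leq d\leq4$, then $\F(v,k)>0$ for all $(v,k)\in\K\times\H_{2n}$ other than $(0,0)$. If $d=5$, then $\F(v,k)<0$ for some such pair.
\end{proposition}

\begin{proof}
By Lemma \ref{coercive}, $\F(0,k)>0$ for $k\neq0$. Fix $v\neq0$. The function $\F(v,\cdot)$ is the sum of $\Q_r/s$, a real-linear functional and a constant. The linear functional only involves the angular components of $k$ which occur in $v^2$. All other components contribute a nonnegative amount through $\Q_r$, and may be discarded.

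\medskip
{\bf Case 1: $d=1$.} Here $s=5$ and $\kappa=b=1/2$. Let $y=\sqrt2x$. By homogeneity we may take
$$v=y^3-3y,\qquad k=cR,\qquad R:=y^6-15y^4+45y^2-15.$$
Then $\|v\|^2=6$, $\|R\|^2=720$, $a=0$ and $S=cR+2v^2$. Inserting \eqref{val1} into \eqref{F} gives
$$\F=\frac{864}{3125}\big(154|c|^2-74\,\Re c+21\big).$$
This is positive because $74^2=5476<12936=4\cdot154\cdot21$.

\medskip
{\bf Case 2: $d=2$.} Here $s=3$ and $\kappa=b=1/2$. Let $\zeta=x_1+ix_2$ and $y=|\zeta|^2$. Write
$$v=(y-2)(\tau_+\zeta+\tau_-\bar\zeta),\qquad \nu:=|\tau_+|^2+|\tau_-|^2.$$
Then $\|v\|^2=2\nu$, $e=2\nu/3$ and $a=0$. The square $v^2$ has angular frequencies $0$ and $\pm2$, so we take
$$k=R_2(y)\big(c_+\zeta^2+c_-\bar\zeta^2\big)+c_0R_0(y),$$
where $R_2=y^2-8y+12$ and $R_0=y^3-9y^2+18y-6$. One has $\|R_2\zeta^2\|^2=48$, $\|R_0\|^2=36$ and $S=k+v^2$. Inserting \eqref{val2} into \eqref{F} gives
\begin{align*}
\F=\frac43\nu^2&+\frac1{81}\sum_\pm\Big(608|c_\pm|^2-352\,\Re(\bar c_\pm\tau_\pm^2)-48|\tau_\pm|^4\Big)\\
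&+\frac1{81}\Big(120|c_0|^2-112\,\Re(\bar c_0\tau_+\tau_-)-120|\tau_+\tau_-|^2\Big).
\end{align*}
Completing the squares, we obtain
$$\min_k\F=\frac{172}{1539}\big(|\tau_+|^4+|\tau_-|^4\big)+\frac{1048}{1215}|\tau_+\tau_-|^2>0.$$

\medskip
{\bf Case 3: $d=3,4,5$.} Let $\alpha=d/2$ and $\sigma=s-1$. Consider the monic Laguerre polynomials
$$\ell_m(y):=\sum_{j=0}^m(-1)^{m-j}\binom mj\frac{(\alpha)_m}{(\alpha)_j}y^j.$$
They are orthogonal for the Gamma distribution with parameter $\alpha$, with squared norms $m!\,(\alpha)_m$. The radial functions in $\H_{2m}$ are the multiples of $\ell_m(|x|^2)$. We may thus take
$$v=P:=s^2\ell_2(|x|^2),\qquad k=cR,\qquad R:=s^4\ell_4(|x|^2).$$
Then \eqref{F} becomes $\F=A|c|^2-B\,\Re c+C$, where $a=\E P$, $e=\E P^2$ and
\begin{align*}
A={}&24(\alpha)_4s^7-\E R^2+b(\E R)^2,\\
B={}&\sigma\,\E[P^2R]-b\big(\sigma e\,\E R+2sa\,\E[PR]\big)+b(b+1)sa^2\,\E R,\\
C={}&2(\kappa s-1)(\alpha)_2^2s^7-\tfrac{\sigma^2}4\E P^4+b\Big(\big(\tfrac{\sigma^2}4+\tfrac{s^2}2\big)e^2+s\sigma a\,\E P^3\Big)\\
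&-b(b+1)\big(\tfrac{s\sigma}2+s^2\big)a^2e+\tfrac14b(b+1)(b+2)s^2a^4 .
\end{align*}
These are explicit algebraic numbers. By Appendix 2 they have the following values, each with an error smaller than $1$:
$$
\begin{array}{c|c|ccc}
d&s&A&B&C\\ \hline
3&2\sqrt7-3&53363&24818&4259\\
4&\sqrt{15}-2&31968&16849&2247\\
5&5/3&25971&14754&1683
\end{array}
$$
If $d=3$, then $4AC>9\cdot10^8$ and $B^2<7\cdot 10^8$. If $d=4$, then
$$4AC>4\cdot31967\cdot2246=287191528>283922500=16850^2>B^2 .$$
In both cases $\F>0$ for every $c$. If $d=5$, then the choice $c=1/4$ gives
$$\F<\frac{25972}{16}-\frac{14753}4+1684=-381.$$
This completes the proof.
\end{proof}

\section{Arbitrary perturbations}\label{sec:general}

Throughout this section $d\leq4$, so that $q>2$ for $r$ near $\rho_d$. The power $|\cdot|^r$ and the outer norm have limited smoothness, and we do not differentiate $D_r$ four times on $\H$. Two derivatives suffice in the directions of $\M$, because $\K$ consists of polynomials. The following estimate is proved in Appendix 1.

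\begin{lemma}\label{smooth}
There exists $\theta>0$ such that $D_r$ is twice differentiable and $D_r''$ is $\theta$-H\"older continuous on a neighborhood of $1$ in $\H$, uniformly for $r$ near $\rho_d$.
\end{lemma}

\begin{proposition}\label{two}
There exist $c,C,\epsilon_0,\eta>0$ with the following property. If $|r-\rho_d|<\eta$, $v\in\K$, $h\in\M$ and $\|v\|,\|h\|\leq\epsilon_0$, then
\begin{equation}\label{twosided}
c\big(\|v\|^4+\|h\|^2\big)\leq D_r(1+v+h)-\kappa s\,\mu(r)\|v\|^2\leq C\big(\|v\|^4+\|h\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{smooth} and Taylor's formula,
\begin{equation}\label{taylor}
D_r(1+v+h)=D_r(1+v)+D_r'(1+v)h+\kappa s\,\Q_r(h)+O\big((\|v\|+\|h\|)^\theta\|h\|^2\big).
\end{equation}
We examine the linear term. Let $\omega=e^{inT}$ and $W=1+\omega v$. Since $h\perp1+v$,
$$D_r'(1+v)h=-\frac q{2\pi}\int_{-\pi}^\pi(\E|W|^r)^{\kappa-1}\,\Re\,\E\big[|W|^{r-2}\,\overline W\,U_Th\big]\,dT.$$
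The function $\zeta\mapsto|1+\zeta|^{r-2}(1+\bar\zeta)$ differs from its Taylor polynomial of degree two by $O(|\zeta|^3+|\zeta|^{r+3})$ on $\Co$. All moments of $v$ are controlled by $\|v\|$, and $\E|U_Th|^2\lesssim\|h\|^2$ because $g^r\lesssim g^2$. We may therefore expand the integrand to second order in $v$, with an error $O(\|v\|^3\|h\|)$.

In this expansion, the terms of degree $0$, $1$ and $2$ in $v$ carry the factors $\omega^0$, $\omega^{\pm1}$ and $\omega^0,\omega^{\pm2}$, respectively. The function $U_Th$ has only positive frequencies, so the terms with $\omega^0$ integrate to zero. The term of degree one is $D_r''(1)[v,h]$, which vanishes because $\K$ is an eigenspace of $\Q_r$. The term of degree two involves only the component $k:=h_{2n}$. Thus
$$D_r'(1+v)h=\Lambda(v,k)+O(\|v\|^3\|h\|),$$
where $\Lambda$ is homogeneous of degree two in $v$ and real-linear in $k$.

Apply \eqref{taylor} to the pair $(\epsilon v,\epsilon^2k)$ and compare with Lemma \ref{expand}. This shows that
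$$\Lambda(v,k)+\kappa s\,\Q_r(k)=\kappa s^2\big(\F_r(v,k)-\F_r(v,0)\big).$$
Moreover $\Q_r(h)=\Q_r(k)+\Q_r(h-k)$. Using Lemma \ref{expand} once more for $D_r(1+v)$, we conclude that
$$D_r(1+v+h)=\kappa s\Big(\mu(r)\|v\|^2+s\,\F_r(v,k)+\Q_r(h-k)\Big)+o\big(\|v\|^4+\|h\|^2\big)$$
as $(v,h)\to0$, uniformly in $r$.

The set $\{\|v\|^4+\|k\|^2=1\}\subset\K\times\H_{2n}$ is compact, and $\F_r(v,k)$ is continuous in $(r,v,k)$. Hence Proposition \ref{sign} and homogeneity give $\F_r(v,k)\asymp\|v\|^4+\|k\|^2$ for $r$ near $\rho_d$. By Lemma \ref{coercive}, $\Q_r(h-k)\asymp\|h-k\|^2$. The result follows.
\end{proof}

\section{Proof of the main results}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\leq4$ and $r=\rho_d$, so that $\mu(r)=0$. By Lemma \ref{slice}(i), it suffices to consider $f=(1+w)g$ with $w\in\T^\perp$ small. Write $w=v+h$, with $v\in\K$ and $h\in\M$. Proposition \ref{two} gives
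$$D_r(1+w)\gtrsim\|v\|^4+\|h\|^2\gtrsim\|w\|^4,$$
and \eqref{quartic} follows from \eqref{lens}. For $f=(1+v)g$ with $v\in\K$ small, the same proposition and Lemma \ref{slice}(ii) give $1-\Ra_r(f)\asymp\dd(f)^4$. Thus the exponent is sharp.

Now let $d=5$ and $r=10/3$. Choose $(v,k)\in\K\times\H_8$ with $\F(v,k)<0$, as in Proposition \ref{sign}. Since $\Q_r(v)=0$, Lemma \ref{expand} shows that $D_r(1+\epsilon v+\epsilon^2k)<0$ for all small $\epsilon>0$. The functions $(1+\epsilon v+\epsilon^2k)g$ converge to $g$ as $\epsilon\to0$, and they satisfy $\Ra_r>1$.
\end{proof}

Corollary \ref{class} follows from Theorem \ref{main} and the theorem of \cite{GNO} quoted in the introduction.

\begin{proof}[Proof of Theorem \ref{bif}]
If $r\leq\rho_d$, then $\mu(r)\geq0$, and the claim follows from \eqref{twosided} and Lemma \ref{slice}(i). Suppose that $\delta:=r-\rho_d>0$, so that $-\mu(r)\asymp\delta$. Consider
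$$\mathcal E(v,h):=\frac{D_r(1+v+h)}{\|1+v+h\|^q}\quad\textrm{ on }\quad \Omega:=\{(v,h)\in\K\times\M:\ \|v\|,\|h\|\leq\epsilon_1\}.$$
The Hessian of $\mathcal E$ at the origin is $2\kappa s\,\Q_r$. By Lemmas \ref{coercive} and \ref{smooth}, we can fix $\epsilon_1\leq\epsilon_0$, independently of $r$, so that on $\Omega$ the function $\mathcal E$ is Lipschitz, and convex in $h$. Since $\K$ is finite dimensional, $\mathcal E$ is weakly lower semicontinuous on $\Omega$. It therefore attains its minimum there.

Take $h=0$ and let $\|v\|^2$ be a small multiple of $\delta$. The upper bound in \eqref{twosided} then shows that $\min\mathcal E\leq-c\delta^2$. At any minimum point $(v,h)$, the lower bound in \eqref{twosided} gives
$$c\big(\|v\|^4+\|h\|^2\big)-C\delta\|v\|^2\leq D_r(1+v+h)\leq-c'\delta^2 .$$
It follows that
$$\|v\|^2\asymp\delta,\qquad\|h\|\lesssim\delta,\qquad-\min\mathcal E\asymp\delta^2.$$

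Choose $\epsilon>0$ so small that Lemma \ref{slice}(i) takes every $f$ with $\dd(f)<\epsilon$ to a point of $\Omega$. If $\eta$ is small enough, then the minimum points just found satisfy $\dd((1+v+h)g)<\epsilon$. By \eqref{lens}, they maximize $\Ra_r$ over $\{\dd(f)<\epsilon\}$. Conversely, Lemma \ref{slice}(i) takes any maximizer $f_r$ over this set to a minimum point of $\mathcal E$, with $\dd(f_r)\asymp\|v+h\|$. This yields both asymptotic relations.
\end{proof}

\section{Appendix 1: Regularity of the functional}

We prove Lemma \ref{smooth}. The term $\|w\|^q$ is smooth near $w=1$, so only $J_r$ needs attention. Fix $\theta\in(0,1]$ smaller than both $q-2$ and $r-2$ for all $r$ near $\rho_d$. Write $\|F\|_r=(\E|F|^r)^{1/r}$ and $\Psi(F)=\|F\|_r^q$. For $F\neq0$,
\begin{align*}
\Psi''(F)[H,H]={}&q\|F\|_r^{q-r}\,\E\Big[\tfrac r2|F|^{r-2}|H|^2+\tfrac{r-2}2\,\Re\big(|F|^{r-4}\bar F^2H^2\big)\Big]\\
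&+q(q-r)\|F\|_r^{q-2r}\Big(\Re\,\E\big[|F|^{r-2}\bar FH\big]\Big)^2 .
\end{align*}
The functions $|\zeta|^{r-2}$, $|\zeta|^{r-4}\bar\zeta^2$ and $|\zeta|^{r-2}\bar\zeta$ are smooth away from the origin. Each such function $\phi$ is homogeneous of some degree $\gamma\geq\theta$, and so
$$|\phi(\zeta)-\phi(\zeta')|\lesssim(|\zeta|+|\zeta'|)^{\gamma-\theta}|\zeta-\zeta'|^\theta.$$
By H\"older's inequality, $\Psi''$ is bounded and $\theta$-H\"older continuous on $\{\frac12\leq\|F\|_r\leq2\}$. It is homogeneous of degree $q-2>\theta$, so it extends by $\Psi''(0)=0$, and
$$\big|(\Psi''(F)-\Psi''(G))[H,H]\big|\lesssim\big(\|F\|_r+\|G\|_r\big)^{q-2-\theta}\|F-G\|_r^\theta\,\|H\|_r^2$$
for all $F,G,H$.

Take $F=U_Tw$, $G=U_Tw'$ and $H=U_Th$, and integrate in $T$. H\"older's inequality and the Strichartz inequality $J_r(w)\lesssim\|w\|^q$ show that $J_r$ is twice differentiable, with
$$\big|(J_r''(w)-J_r''(w'))[h,h]\big|\lesssim\big(\|w\|+\|w'\|\big)^{q-2-\theta}\|w-w'\|^\theta\|h\|^2 .$$
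The Strichartz constant is bounded for $r$ near $\rho_d$, by interpolation between a larger admissible exponent and $r=2$. Hence all the constants are uniform. \qed

\section{Appendix 2: The Gaussian integrals}

The density defining $\E$ is proportional to $e^{-s|x|^2}$.

\medskip
\noindent{\bf Dimension one.} Here $\E y^{2j}=(2j-1)!!\,5^{-j}$. With $v$ and $R$ as in Case 1,
\begin{align*}
v^4&=y^{12}-12y^{10}+54y^8-108y^6+81y^4,\\
v^2R&=y^{12}-21y^{10}+144y^8-420y^6+495y^4-135y^2,\\
R^2&=y^{12}-30y^{10}+315y^8-1380y^6+2475y^4-1350y^2+225 .
\end{align*}
We obtain the exact values
\begin{equation}\label{val1}
\begin{gathered}
\E v^2=1.2,\qquad \E R=-7.68,\qquad \E v^4=2.86848,\\
\E[v^2R]=0.50688,\qquad \E R^2=130.91328 .
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Dimension two.} Here $\E y^j=j!\,3^{-j}$, so that $81\,\E y^j$ equals $81,27,18,18,24,40,80$ for $j=0,\ldots,6$. The radial part of $v^2$ is $2\tau_+\tau_-Z$, where $Z:=y(y-2)^2$. Expanding the products, we find
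\begin{equation}\label{val2}
\begin{gathered}
\E Z=\tfrac23,\qquad \E R_0=-\tfrac{16}9,\qquad \E Z^2=\E[y^2(y-2)^4]=\tfrac{48}{81},\\
\E[ZR_0]=-\tfrac{20}{81},\qquad \E R_0^2=\tfrac{980}{81},\\
\E[y^2(y-2)^2R_2]=\tfrac{176}{81},\qquad \E[y^2R_2^2]=\tfrac{688}{81}.
\end{gathered}
\end{equation}

\medskip
\noindent{\bf Dimensions three, four and five.} The variable $Y=s|x|^2$ has the Gamma distribution with parameter $\alpha$. Write $\ell_j=\ell_j(Y)$, so that $\E[\ell_i\ell_j]=\delta_{ij}\,j!\,(\alpha)_j$. The dilation formula for Laguerre polynomials is
$$s^m\ell_m(Y/s)=\sum_{j=0}^m\binom mj\frac{(\alpha)_m}{(\alpha)_j}(-\sigma)^{m-j}\ell_j.$$
With $m=4$ this is the expansion of $R$. With $m=2$ it reads
$$P=\ell_2+p\,\ell_1+a,\qquad p=-2(\alpha+1)\sigma,\qquad a=(\alpha)_2\sigma^2.$$
The recurrence $\ell_1\ell_j=\ell_{j+1}+2j\ell_j+j(\alpha+j-1)\ell_{j-1}$ then gives
\begin{align*}
P^2={}&\ell_4+(8+2p)\ell_3+(4\alpha+16+8p+p^2+2a)\ell_2\\
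&+\big((\alpha+1)(8+4p)+2p^2+2pa\big)\ell_1+2(\alpha)_2+\alpha p^2+a^2 .
\end{align*}
Every expectation in Case 3 is the inner product of two of the functions $1,P,P^2,R$, and so is a sum of at most five explicit terms. In the delicate case $d=4$, for instance, $\sigma=\sqrt{15}-3$, the weights $j!\,(\alpha)_j$ are $1,2,12,144,2880$, and
\begin{align*}
P&=\ell_2-5.237900\,\ell_1+4.572600,\\
P^2&=\ell_4-2.475800\,\ell_3+18.677596\,\ell_2-31.885245\,\ell_1+87.779861,\\
R&=\ell_4-17.459667\,\ell_3+91.451991\,\ell_2-159.672130\,\ell_1+69.695555
\end{align*}
to six decimal places. The resulting values, rounded in the last digit, are as follows.
$$
\begin{array}{c|rrr}
 & d=3 & d=4 & d=5\\ \hline
s & 2.2915026 & 1.8729833 & 1.6666667\\
b & 0.4838054 & 0.4272514 & 0.4000000\\
\E P & 6.25492 & 4.57260 & 3.88889\\
\E P^2 & 109.1733 & 87.7799 & 87.0679\\
\E P^3 & 1273.412 & 959.537 & 1008.350\\
\E P^4 & 22399.47 & 17687.53 & 21270.31\\
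\E R & 164.3210 & 69.6956 & 42.7778\\
\E[PR] & 5496.414 & 3088.807 & 2519.136\\
\E[P^2R] & 78730.51 & 45902.11 & 42307.75\\
\E R^2 & 429990.2 & 202986.4 & 160428.5
\end{array}
$$
We substitute these into the formulas for $A$, $B$ and $C$, keeping the terms in the order in which they appear there. For $d=3$,
\begin{align*}
A&\approx470289.8-429990.2+13063.4,\\
B&\approx101680.7-87438.6+10575.6,\\
C&\approx1706.3-9340.5+28948.7-20638.1+3582.9 .
\end{align*}
For $d=4$,
\begin{align*}
A&\approx232878.8-202986.4+2075.4,\\
B&\approx40071.8-24886.7+1664.4,\\
C&\approx423.5-3369.9+9466.8-4841.2+567.5 .
\end{align*}
For $d=5$,
\begin{align*}
A&\approx185667.4-160428.5+732.0,\\
B&\approx28205.2-14055.4+603.8,\\
C&\approx0-2363.4+6291.3-2458.0+213.5 .
\end{align*}
Each term is correct to within $0.1$. This gives the table in \S\ref{sec:sign}.

\end{document}
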